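\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth extension characterizes Asplund spaces]{Smooth extension of functions from subspaces characterizes Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space $X$ is Asplund if and only if every Fr\'echet differentiable function on a closed subspace of $X$ has a Fr\'echet differentiable extension to $X$. This is also equivalent to the existence of $\C^1$-smooth extensions for all $\C^1$-smooth functions on separable subspaces, and for all convex $\C^1$-smooth functions on arbitrary closed subspaces. In particular, the extension theorem of Azagra, Fry and Keener has a converse: in a separable space, $\C^1$-smooth functions extend from all closed subspaces exactly when the dual is separable. The main step is to find, in every non-Asplund space, a subspace with a convex, Lipschitz, $\C^1$-smooth function which has no differentiable extension near any point.
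\end{abstract}

\maketitle

\section{Introduction and main results}

Let $Y$ be a closed subspace of a real Banach space $X$. Continuous linear functionals on $Y$ extend to $X$, and so do continuous functions and Lipschitz functions. In this paper we determine the spaces $X$ in which the same is always true of Fr\'echet differentiable functions. When $Y$ is the range of a bounded projection it suffices to compose with it, so the question concerns uncomplemented subspaces.

D. Azagra, R. Fry and L. Keener \cite{AFK} proved that $\C^1$-smooth functions extend from all closed subspaces of $X$ if $X^*$ is separable. M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite{JS} obtained this conclusion, and a Whitney-type theorem for closed sets, in all spaces with the following property $(*)$: for some constant $C_0$, each Lipschitz function $f:X\to\R$ is a uniform limit of $\C^1$-smooth functions with Lipschitz constant at most $C_0\Lip(f)$. Spaces with separable dual have this property \cite{Fry,HJ}. See M. Johanis and L. Zaj\'i\v{c}ek \cite{JZ} for later developments. M. Koc and J. Kol\'a\v{r} \cite{KK} constructed differentiable extensions in spaces with smooth partitions of unity. C. J. Atkin \cite{Atkin} worked in separable spaces without smooth bump functions, but had to assume that extensions exist locally.

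Apart from the last one, these results assume a supply of smooth bump functions on $X$. For extension from arbitrary closed sets such an assumption cannot be avoided, since a bump is an extension of a locally constant function. For subspaces there is no such reason. The counterexamples of V. Zizler \cite{Zizler} and the other one recorded in \cite{AFK} do not decide the matter: they concern either extensions with some second order regularity or extensions which are required to be norms.

Our purpose is to show that there is an obstruction of the first order, that it is present in every non-Asplund space, and that it is the only obstruction to differentiable extension. We shall use the following form of the definition (see \cite[Chapter I]{DGZ}).

\begin{defn}
A Banach space is an Asplund space if each of its separable subspaces has separable dual.
\end{defn}

Throughout, functions are real-valued, subspaces are closed, and differentiable means Fr\'echet differentiable. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, $B_X$ for the closed unit ball, $\Lip(f)$ for the Lipschitz constant of $f$, and $\one_A$ for the indicator function of $A$. Unexplained terminology is that of \cite{DGZ}.

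\begin{thm}\label{main}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is an Asplund space.
\item[(ii)] Every differentiable function on a subspace $Y\subset X$ has a differentiable extension to $X$.
\item[(iii)] Every $\C^1$-smooth function on a separable subspace $Y\subset X$ has a $\C^1$-smooth extension to $X$.
\item[(iv)] Every convex $\C^1$-smooth function on a subspace $Y\subset X$ has a $\C^1$-smooth (not necessarily convex) extension to $X$.
\end{enumerate}
In this case the extension in \textup{(ii)} can be chosen $\C^1$-smooth on $X\setminus Y$. In \textup{(iii)} and \textup{(iv)}, a Lipschitz function $f$ has a $\C^1$-smooth extension $F$ with $\Lip(F)\le125\Lip(f)$.
\end{thm}

The main new point is that (i) is necessary. Without it, extension fails even locally.

\begin{thm}\label{failure}
Every non-Asplund Banach space $X$ has a separable subspace $Y$ with the following properties.
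\begin{enumerate}
\item[(a)] There is a convex, Lipschitz, $\C^1$-smooth function $f:Y\to\R$ such that, whenever $U\subset X$ is open and meets $Y$, no differentiable function on $U$ agrees with $f$ on $U\cap Y$.
\item[(b)] There is a convex, Lipschitz, $\C^\infty$-smooth function on $Y$ which has no extension to $X$ that is differentiable and uniformly continuous on bounded sets.
\end{enumerate}
\end{thm}

This applies, for instance, to $\ell_1$, to $L_1$ and to the James tree space. For separable spaces we obtain a complete answer to the $\C^1$-smooth extension problem, and we see that the hypotheses of \cite{AFK} and \cite{JS} are necessary there.

\begin{cor}\label{separable}
For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X^*$ is separable.
\item[(ii)] $X$ has property $(*)$.
\item[(iii)] Every $\C^1$-smooth function on a subspace of $X$ has a $\C^1$-smooth extension to $X$.
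\item[(iv)] Every $\C^1$-smooth function on a subspace $Y\subset X$ has a local differentiable extension near at least one point of $Y$.
\end{enumerate}
\end{cor}

Indeed, (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are the results quoted above, (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i) follows from Theorem \ref{failure}.

Two questions are not settled here. We do not know whether every Asplund space has property $(*)$, nor whether the separability of $Y$ can be dropped from Theorem \ref{main}(iii) for non-convex functions.

The proof of Theorem \ref{failure} starts from a classical idea \cite{LW,EL}: in a non-Asplund space one can travel a definite distance, by small steps, while a given differentiable function hardly increases. These paths depend on the function. We construct one subspace $Y$, with a smooth seminorm, such that for every differentiable function some such path ends as close as we wish to a point of $Y$ where the seminorm is large. The positive half of Theorem \ref{main} needs an approximation theorem on Asplund spaces, which is proved in the Appendix.

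\section{The proofs}

We shall use Rosenthal's $\ell_1$ theorem \cite{Ros}, Ekeland's variational principle \cite{Eke}, and the following results. Here $2^{<\N}$ is the dyadic tree.

\begin{enumerate}
\item[(F.1)] (C. Stegall \cite[Theorem 1]{Steg}.) Let $E$ be separable, with non-separable dual. There are a compact space $\Delta$, non-empty clopen sets $D_t\subset\Delta$ ($t\in2^{<\N}$), a bounded family $(x_t)$ in $E$ and a bounded operator $S_0:E\to C(\Delta)$ such that $D_t$ is the disjoint union of $D_{t\cat0}$ and $D_{t\cat1}$, and $\sum_t\|S_0x_t-\one_{D_t}\|<1/4$.
\item[(F.2)] (J. Stern \cite{Stern}.) For every bounded family $(x_t)_{t\in2^{<\N}}$ in a Banach space there is a subset of $2^{<\N}$, order isomorphic to $2^{<\N}$, along each infinite chain of which $(x_t)$ is either weakly Cauchy or equivalent to the unit vector basis of $\ell_1$.
\item[(F.3)] (R. C. James \cite{James}.) There is a separable Banach space which has non-separable dual and does not contain $\ell_1$.
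\item[(F.4)] (\cite[Sections II.4 and V.1]{DGZ}.) A space with separable dual has an equivalent norm which is both $\C^1$-smooth and locally uniformly rotund. If $K$ is a countable compact space, then $C(K)$ has an equivalent $\C^\infty$-smooth norm.
\end{enumerate}

Let $\mathcal T$ be the tree of finite sequences of natural numbers, ordered by extension $\preceq$. Its elements are called nodes, and $s\cat t$ denotes concatenation.

\begin{lem}\label{tree}
Let $E$ be a separable Banach space which has non-separable dual and does not contain $\ell_1$. There are a bounded family $(e_s)_{s\in\mathcal T}$ in $E$, a compact space $\Delta$, non-empty clopen sets $\Delta_s\subset\Delta$ and a bounded operator $S:E\to C(\Delta)$ such that
\begin{enumerate}
\item[(i)] $Se_s=\one_{\Delta_s}$, and the sets $\Delta_{s\cat n}$, $n\in\N$, are pairwise disjoint subsets of $\Delta_s$;
\item[(ii)] $(e_{s\cat n})_n$ is weakly Cauchy for every $s$;
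\item[(iii)] $(e_s)$ is weakly Cauchy along every infinite branch of $\mathcal T$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply (F.1), and let $\mathcal D\subset2^{<\N}$ be given by (F.2). As $E$ does not contain $\ell_1$, the family $(x_t)$ is weakly Cauchy along all infinite chains of $\mathcal D$. Choose $t(\emptyset)\in\mathcal D$. Once $t(s)\in\mathcal D$ is chosen, take an infinite antichain of $\mathcal D$ above it. By Rosenthal's theorem, this antichain contains distinct elements $t(s\cat n)$, $n\in\N$, for which $(x_{t(s\cat n)})_n$ is weakly Cauchy. Put $e_s=x_{t(s)}$ and $\Delta_s=D_{t(s)}$. It only remains to define $S$.

By compactness there is $\xi_s\in\Delta_s\setminus\bigcup_n\Delta_{s\cat n}$. Then $\xi_s\in\Delta_{s'}$ if and only if $s'\preceq s$. Hence the functionals $\mu_\emptyset(g)=g(\xi_\emptyset)$ and $\mu_{s\cat n}(g)=g(\xi_{s\cat n})-g(\xi_s)$ are biorthogonal to the functions $\one_{\Delta_s}$. The operator
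\[
Vg=g+\sum_{s\in\mathcal T}\mu_s(g)\,(S_0e_s-\one_{\Delta_s}),\qquad g\in C(\Delta),
\]
satisfies $\|V-I\|\le1/2$ and $V\one_{\Delta_s}=S_0e_s$. Take $S=V^{-1}S_0$.
\end{proof}

Fix a non-Asplund space $X$. There are a separable subspace $X_0\subset X$, a space $E$ as in Lemma \ref{tree}, and a bounded linear surjection $\pi:X_0\to E$. Indeed, if $X$ does not contain $\ell_1$, let $X_0=E$ be a separable subspace with non-separable dual. Otherwise let $X_0$ be a copy of $\ell_1$, and map it onto the space in (F.3). Fix the objects given by Lemma \ref{tree}, put $c=\sup_s\|e_s\|$, and choose $M$ such that each $e\in E$ has a preimage of norm at most $M\|e\|$. Set $R=6cM$.

We now use the tree to record finite paths together with the lengths of their steps. Enumerate as $\lambda^{(k)}$, $k\in\N$, the finite sequences of positive rationals with sum $1$. A \emph{block} is a sequence
\[
\sigma=(3n_1,\dots,3n_m,3k+2)
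\]
such that $\lambda^{(k)}=(\lambda_1,\dots,\lambda_m)$ has length $m$. A \emph{position} is a node of the form $(3j+2)\cat\sigma_1\cat\cdots\cat\sigma_l$, where $l\ge0$ and the $\sigma_i$ are blocks. It is \emph{initial} if $l=0$. A position determines its blocks, because these end at the entries congruent to $2$ modulo $3$. The \emph{successors} of a position $p$ are the positions $p\cat\sigma$, where $\sigma$ is a block. Given $p$ and $n_1,\dots,n_m$, write
\begin{equation}\label{nodes}
s_i=p\cat(3n_1,\dots,3n_{i-1},3n_i),\qquad s_i'=p\cat(3n_1,\dots,3n_{i-1},3n_i+1).
\end{equation}
For $\sigma$ as above we define
\[
z(p\cat\sigma)=\sum_{i=1}^m\lambda_i(e_{s_i}-e_{s_i'}),\qquad
d(p\cat\sigma)=\sum_{i=1}^m\lambda_ie_{s_i}-e_{p\cat\sigma}.
\]
Thus $\|d(p\cat\sigma)\|\le2c$ and
\begin{equation}\label{zd}
z(p\cat\sigma)-d(p\cat\sigma)=e_{p\cat\sigma}-\sum_{i=1}^m\lambda_ie_{s_i'}.
\end{equation}
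If $p_1\prec p_2\prec\cdots$ are non-initial positions, then the nodes occurring in the vectors $d(p_n)$ lie on one branch and their lengths tend to infinity. By Lemma \ref{tree}(iii),
\begin{equation}\label{null}
d(p_n)\to0\quad\text{weakly}.
\end{equation}

The next lemma says that, from any position, we can make a move of prescribed length along which a given function hardly increases.

\begin{lem}\label{block}
Let $p$ be a position, $x\in X_0$ and $w,\eta>0$. Let $F$ be differentiable on an open subset of $X_0$ containing $\overline B(x,wR)$. Then there are a successor $p'$ of $p$ and $v\in X_0$ such that
\[
\|v\|\le R,\qquad \pi v=z(p'),\qquad F(x+wv)<F(x)+\eta.
\]
\end{lem}

\begin{proof}
We first check that for each node $s$, each $\ell\in X_0^*$ and each $\gamma>0$ there are $n\in\N$ and $v\in X_0$ with
\begin{equation}\label{lift}
\|v\|\le R,\qquad \pi v=e_{s\cat(3n)}-e_{s\cat(3n+1)},\qquad \ell(v)<\gamma.
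\end{equation}
These differences are weakly null by Lemma \ref{tree}(ii), and they have preimages $v_n$ of norm at most $2cM$. Let $\ell_0$ be a norm-preserving extension of $\ell|_{\ker\pi}$ to $X_0$. Since $\ell-\ell_0$ factors through $\pi$, we have $(\ell-\ell_0)(v_n)\to0$. Choose $v'\in\ker\pi$ with $\|v'\|\le4cM$ and $\ell(v')\le-2cM\|\ell_0\|$. Then $\ell(v_n+v')\le(\ell-\ell_0)(v_n)$, so $v=v_n+v'$ works for large $n$.

Let $\mathcal R\subset X_0\oplus_1\R$ consist of $(0,0)$ and of all pairs $(\sum_{i=1}^m\delta_iv_i,\sum_{i=1}^m\delta_i)$ such that $\delta_i>0$, $\sum\delta_i\le w$, $\|v_i\|\le R$, and $\pi v_i=e_{s_i}-e_{s_i'}$ for some $n_1,\dots,n_m$, in the notation \eqref{nodes}. Fix $0<\theta<\eta/w$. The function
\[
g(h,t)=\max\{F(x+h),F(x)\}-\theta t
\]
is continuous and bounded below on $\overline{\mathcal R}$. Ekeland's principle gives $(h_0,t_0)\in\overline{\mathcal R}$ such that $g(h_0,t_0)\le g(0,0)$ and
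\begin{equation}\label{ekeland}
g(h,t)\ge g(h_0,t_0)-\frac{\theta}{2(R+1)}\big(\|h-h_0\|+|t-t_0|\big)\quad\text{on }\overline{\mathcal R}.
\end{equation}

Suppose that $t_0<w$. For small $\delta>0$ take $(h,t)\in\mathcal R$ within distance $\delta^2$ of $(h_0,t_0)$. Apply \eqref{lift} at the last node $s_m$ of a representation of $(h,t)$ (at $p$ if $t=0$), with $\ell=F'(x+h_0)$ and $\gamma=\theta/4$. We obtain $v$ with $(h+\delta v,t+\delta)\in\mathcal R$. Since $F$ is differentiable at $x+h_0$ and $\|v\|\le R$,
\[
g(h+\delta v,t+\delta)\le g(h_0,t_0)+\tfrac14\theta\delta-\theta\delta+o(\delta)\qquad(\delta\to0).
\]
By \eqref{ekeland}, the left side is at least $g(h_0,t_0)-\frac12\theta\delta-o(\delta)$. This is a contradiction.

Therefore $t_0=w$, and $F(x+h_0)\le F(x)+\theta w<F(x)+\eta$. The vector $h_0/w$ is a limit of convex combinations $v=\sum\lambda_iv_i$, where the $v_i$ are as in the definition of $\mathcal R$ and the $\lambda_i$ are positive rationals. By continuity, one of them satisfies $F(x+wv)<F(x)+\eta$. The corresponding numbers $n_i$ and $\lambda_i$ determine the required block.
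\end{proof}

We cannot control the successor produced by Lemma \ref{block}, but we may choose $w$ beforehand. We shall use this freedom to make the average of the vectors $d(p)$ small.

A \emph{strategy from a position $p$} consists of a set $\mathcal P\ni p$ of positions extending $p$, and of weights, subject to the following conditions.
\begin{enumerate}
\item[(S.1)] $\mathcal P$ has no infinite chain, and it contains every position lying between two of its elements.
\item[(S.2)] Each $p'\in\mathcal P$ either has no successor in $\mathcal P$, and is then called terminal, or has all its successors in $\mathcal P$ and is assigned a number $w(p')>0$.
\item[(S.3)] $\sum_{i=1}^kw(p_{i-1})=1$ for every \emph{play}, that is, for every sequence $p=p_0,p_1,\dots,p_k$ in $\mathcal P$ such that $p_i$ is a successor of $p_{i-1}$ and $p_k$ is terminal.
\end{enumerate}
In a given play, the \emph{mass} of a set $H\subset\{p_1,\dots,p_k\}$ is $\sum_{p_i\in H}w(p_{i-1})$.

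The following lemma is a form of Mazur's theorem in which each coefficient is chosen before its vector is known. Its proof is in the spirit of the repeated averages of \cite{AMT} and of the games in \cite{Causey}.

\begin{lem}\label{mazur}
For every position $p$ and every $\eps>0$ there is a strategy from $p$ all of whose plays satisfy
$\big\|\sum_{i=1}^kw(p_{i-1})d(p_i)\big\|\le\eps$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the family of finite chains $G$ of non-initial positions for which some $e^*\in B_{E^*}$ satisfies $e^*(d(s))\ge\eps/2$ for all $s\in G$. This family contains $\emptyset$ and is closed under taking subsets. By weak$^*$ compactness and \eqref{null}, it contains no infinite sequence in which each term is a proper end-extension of the preceding one. So there is an ordinal-valued rank on $\mathcal G$ which strictly decreases under proper end-extension. We prove the following statement by induction on the ordinal $\alpha$.

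\smallskip
\emph{Let $p$ be any position and $\eta>0$. Let $\mathcal F$ be a finite subfamily of $\mathcal G$ whose members have rank less than $\alpha$ and consist of positions $\preceq p$. Then there is a strategy from $p$ such that, in every play, each set $H\subset\{p_1,\dots,p_k\}$ with $G\cup H\in\mathcal G$ for some $G\in\mathcal F$ has mass at most $\eta$.}
\smallskip

If $\mathcal F$ is empty, make one move of weight $1$. Otherwise let $\beta<\alpha$ be the largest rank in $\mathcal F$, and take an integer $N\ge2/\eta$. The strategy consists of $N$ consecutive rounds. If a round starts at $p'$, put
\[
\mathcal F'=\mathcal G\cap\{G\cup\{s\}:\ G\in\mathcal F,\ s\text{ is a position},\ p\prec s\preceq p'\}.
\]
This is a finite family whose members have rank less than $\beta$. During the round, follow the strategy which the inductive hypothesis provides for $p'$, $\eta/2$ and $\mathcal F'$, with its weights divided by $N$. The next round starts at the terminal position so reached. Conditions (S.1)--(S.3) are preserved.

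Suppose that $G\in\mathcal F$, $H\ne\emptyset$ and $G\cup H\in\mathcal G$, and let $s$ be the least element of $H$. The part of $H$ reached in the same round as $s$ has mass at most $1/N$. If $H'$ is the part reached in some later round, then $G\cup\{s\}$ belongs to the family $\mathcal F'$ of that round, and $G\cup\{s\}\cup H'\in\mathcal G$. So $H'$ has mass at most $\eta/(2N)$. The mass of $H$ is therefore at most $1/N+\eta/2\le\eta$, and the induction is complete.

Apply the statement with $\mathcal F=\{\emptyset\}$ and $\eta=\eps/(4c)$. For a play and $e^*\in B_{E^*}$, the set $\{p_i: i\ge1,\ e^*(d(p_i))\ge\eps/2\}$ belongs to $\mathcal G$. Hence
\[
\sum_{i=1}^kw(p_{i-1})\,e^*(d(p_i))\le\eps/2+2c\eta=\eps.\qedhere
\]
\end{proof}

We can now construct the subspace. The essential point in the next statement is that $Y$ and $T$ do not depend on $F$ or $\eps$.

\begin{thm}\label{key}
There are a subspace $Y\subset X_0$, a countable compact space $K$ and a bounded operator $T:Y\to C(K)$ with the following property. Let $x\in X_0$ and $r,\eps>0$, and let $F$ be differentiable on an open subset of $X_0$ containing $\overline B(x,rR)$. Then there are $h\in X_0$ and $y\in Y$ such that
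\[
\|h\|\le R,\qquad F(x+rh)\le F(x)+\eps,\qquad\|h-y\|\le\eps,\qquad\|Ty\|\ge1.
\]
\end{thm}

\begin{proof}
For $j\ge1$, let $\mathcal P_j$ be a strategy from the initial position $(3j+2)$, given by Lemma \ref{mazur} with error $1/j$. Let $\mathcal A$ be the set of nodes whose last entry, and no other, is congruent to $1$ modulo $3$. Put $\Gamma=\mathcal A\cup\bigcup_j\mathcal P_j$. The nodes of $\mathcal A$ are maximal in $\Gamma$, and nodes from different sets $\mathcal P_j$ are incomparable. Thus $\Gamma$ has no infinite chain. Define
\[
Y=\pi^{-1}\big(\overline{\operatorname{span}}\{e_s:s\in\Gamma\}\big),\qquad
Z=\overline{\operatorname{span}}\{\one_{\Delta_s}:s\in\Gamma\}\subset C(\Delta).
\]
For $\xi\in\Delta$ the set $\{s\in\Gamma:\xi\in\Delta_s\}$ is a chain, so it is finite. The range $K$ of the continuous map $\Delta\to\{0,1\}^\Gamma$, $\xi\mapsto(\one_{\Delta_s}(\xi))_{s\in\Gamma}$, is therefore countable and compact. All functions in $Z$ factor through this map, so we may regard $Z$ isometrically as a subspace of $C(K)$. Let $T=S\pi|_Y:Y\to Z$.

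Given $x,r,\eps$ and $F$, choose $j\ge M/\eps$. We construct a play of $\mathcal P_j$, starting with $p_0=(3j+2)$ and $h_0=0$. If $p_{i-1}$ is not terminal, apply Lemma \ref{block} to $p_{i-1}$ at the point $x+rh_{i-1}$, with $rw(p_{i-1})$ and $2^{-i}\eps$ in place of $w$ and $\eta$. This gives $p_i$ and $v_i$, and we put $h_i=h_{i-1}+w(p_{i-1})v_i$. The balls involved lie in $\overline B(x,rR)$, because the weights used add up to at most $1$. By (S.1) we reach a terminal position $p_k$. The vector $h=h_k$ satisfies
\[
\|h\|\le R,\qquad F(x+rh)\le F(x)+\eps,\qquad\pi h=\sum_{i=1}^kw(p_{i-1})z(p_i).
\]
The vector $\sum_iw(p_{i-1})d(p_i)$ has a preimage $h'$ with $\|h'\|\le M/j\le\eps$. Let $y=h-h'$. By \eqref{zd},
\[
\pi y=\sum_{i=1}^kw(p_{i-1})e_{p_i}-e,
\]
where $e$ is a convex combination of vectors $e_{s'}$ with $s'\in\mathcal A$ and $s'$ incomparable with $p_k$. Hence $y\in Y$. Moreover $S\pi y=1$ on $\Delta_{p_k}$, so $\|Ty\|\ge1$.
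\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Take $Y$, $K$ and $T$ from Theorem \ref{key}. An extension can be restricted to $X_0$, so we may assume that $X=X_0$.

(a) The dual of $C(K)$ is separable. Let $Q$ be the square of an equivalent $\C^1$-smooth, locally uniformly rotund norm on $C(K)$, and put
\[
f(y)=\sqrt{1+Q(Ty)},\qquad y\in Y.
\]
This function is convex, Lipschitz and $\C^1$-smooth. Suppose that $H$ is differentiable on an open set $U$ which meets $Y$, and that $H=f$ on $U\cap Y$. Then $G=H^2-1$ is differentiable on $U$ and equals $Q\circ T$ on $U\cap Y$.

Choose a closed ball $B$ of $Y$ and $\rho>0$ with $B+\overline B(0,\rho)\subset U$. The sets
\[
B_n=\{y\in B:\ |G(y+v)-G(y)|\le n\|v\|\text{ for all }v\in X\text{ with }\|v\|\le\rho/n\}
\]
are closed and cover $B$. By Baire's theorem there are $n$, $y_0\in B$ and $r>0$ such that $r(R+1)\le\rho/n$ and $Y\cap\overline B(y_0,r(R+1))\subset B_n$.

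Put $z_0=Ty_0$. Convexity and local uniform rotundity give $\delta>0$ such that, whenever $\|z\|\ge r$,
\begin{equation}\label{lur}
Q(z_0+z)-Q(z_0)-Q'(z_0)(z)\ge Q(z_0+z)+Q(z_0)-2Q(z_0+\tfrac z2)\ge\delta.
\end{equation}
Let $\ell\in X^*$ extend $Q'(z_0)\circ T$, and put $F=G-\ell$. For $0<\eps\le1$, apply Theorem \ref{key} to $F$ at $x=y_0$ to obtain $h$ and $y$. Then $\|y\|\le R+1$, so $y_0+ry\in B_n$. Using \eqref{lur} with $z=rTy$, and then the definition of $B_n$, we get
\begin{align*}
\delta&\le F(y_0+ry)-F(y_0)\\
&\le F(y_0+rh)-F(y_0)+(n+\|\ell\|)r\eps\le\eps+(n+\|\ell\|)r\eps.
\end{align*}
This is impossible for small $\eps$.

(b) Let $|\cdot|\ge\|\cdot\|$ be an equivalent $\C^\infty$-smooth norm on $C(K)$. Let $\chi:\R\to\R$ be convex, non-decreasing, Lipschitz and $\C^\infty$-smooth, with $\chi=0$ on $(-\infty,1/2]$ and $\chi(1)=1$. The function $y\mapsto\chi(|Ty|)$ is convex, Lipschitz and $\C^\infty$-smooth. Let $F$ be a differentiable extension of it. For each $\eps>0$, Theorem \ref{key} with $x=0$ and $r=1$ gives $h$ and $y$ such that $\|h\|\le R$, $\|h-y\|\le\eps$, $F(h)\le\eps$ and $F(y)\ge1$. So $F$ is not uniformly continuous on $\overline B(0,R+1)$.
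\end{proof}

For the positive results we measure functions by the way they are built from convex ones. The spaces $\R^m$ carry the maximum norm.

\begin{defn}\label{gauge}
A function on an open subset of $X$ is \emph{$L$-simple} if near each point it has the form $\Phi(\varphi_1,\dots,\varphi_m)$, where $\Phi:\R^m\to\R$ is $L$-Lipschitz and the $\varphi_i:X\to\R$ are convex and $1$-Lipschitz. For a function $u$ defined near $x$, let $[u]_x\in[0,\infty]$ be the infimum of those $L$ for which $u$ is, on some neighborhood of $x$, a uniform limit of $L$-simple functions. Put
\[
\df{u}_x=\inf\{[u-\ell]_x:\ell\in X^*\}.
\]
\end{defn}

The following theorem is proved in the Appendix.

\begin{thm}\label{approx}
Let $X$ be an Asplund space.
\begin{enumerate}
\item[(a)] If $\Omega\subset X$ is open, and $u:\Omega\to\R$ and $\eps:\Omega\to(0,\infty)$ are continuous, then there is a $\C^1$-smooth function $G$ on $\Omega$ with $|G-u|\le\eps$.
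\item[(b)] Let $f$ be a function on a subspace $Y\subset X$. Suppose that for all $y\in Y$ and $b>0$ there is a function $g$ on a neighborhood $U$ of $y$ in $X$ with $g=f$ on $U\cap Y$ and $\df{g}_y<b$. Then $f$ has a $\C^1$-smooth extension $G$ to $X$. If, in addition, $f$ has an extension $u$ to $X$ with $[u]_x<a$ for all $x$, then we can arrange that $\Lip(G)\le41a$.
\end{enumerate}
\end{thm}

To apply part (b) on a separable subspace we use the following lemma. It is related to the construction of R. Fry \cite{Fry}.

\begin{lem}\label{sep}
Let $Y$ be a separable subspace of $X$ and $L>0$. Every $L$-Lipschitz function $f:Y\to\R$ has an extension $u$ to $X$ with $[u]_x\le3L$ for all $x$.
\end{lem}

\begin{proof}
Let $(y_k)$ be dense in $Y$. For $x\in X$ and $t\ge0$ put
\begin{gather*}
v_n(x)=\min_{k\le n}\big(f(y_k)+L\|x-y_k\|\big),\qquad w_n(x)=\max_{k\le n}\big(f(y_k)-L\|x-y_k\|\big),\\
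u_t(x)=\inf_n\max\{v_n(x),\,w_n(x)+2L\dist(x,Y)+t\}.
\end{gather*}
On $Y$ we have $w_n\le f$ and $v_n\downarrow f$, so $u_0$ extends $f$. Also $|u_t-u_0|\le t$. Fix $t>0$ and $x\in X$. Since $v_n-w_n\le2L\|\cdot-y_n\|$, there is $n$ such that $v_n<w_n+2L\dist(\cdot,Y)+t$ near $x$. As $(w_m)$ is non-decreasing, near $x$ the infimum defining $u_t$ is the minimum of its first $n$ terms. Thus $u_t$ is $3L$-simple, and we take $u=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{failure}(a), each of (ii), (iii) and (iv) implies (i). Assume now that $X$ is Asplund.

\emph{Proof of \textup{(iii)} and \textup{(iv)}.} Let $y\in Y$ and $\theta>0$, and let $\ell\in X^*$ extend $f'(y)$. The function $f-\ell$ is $\theta$-Lipschitz on a ball $B$ of $Y$ centered at $y$. Hence
\[
g_0(x)=\inf_{y'\in B}\big((f-\ell)(y')+\theta\|x-y'\|\big),\qquad x\in X,
\]
is $\theta$-Lipschitz and agrees with $f-\ell$ on $B$. If $f$ is convex, then so is $g_0$, and $[g_0]_y\le\theta$. If $Y$ is separable, replace $g_0$ by the extension of $g_0|_Y$ given by Lemma \ref{sep}. In both cases $g=\ell+g_0$ agrees with $f$ on $B$ and $\df{g}_y\le3\theta$. So Theorem \ref{approx}(b) applies. If $f$ is Lipschitz and not constant, the same construction with $B=Y$, $\ell=0$ and $\theta=\Lip(f)$ gives an extension $u$ with $[u]_x\le3\Lip(f)$ for all $x$. Since $41\cdot3<125$, the bound on the Lipschitz constant follows.

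\emph{Proof of \textup{(ii)}.} We use a formula of Whitney type, as in \cite{ALP,KK}. The Bartle--Graves theorem (see \cite[Lemma 2]{AFK}) provides a continuous map $J:Y^*\to X^*$ and a constant $C$ such that $J(\ell)|_Y=\ell$ and $\|J(\ell)\|\le C\|\ell\|$. For $z\in X\setminus Y$ put $t_z=\dist(z,Y)$, choose $y_z\in Y$ with $\|z-y_z\|\le2t_z$, and define
\[
\omega_z(\ell)=\sup\{|f(y_z+h)-f(y_z)-\ell(h)|:\ h\in Y,\ \|h\|\le t_z\}\in[0,\infty]
\]
for $\ell\in Y^*$. Choose $\ell_z\in Y^*$ with $\omega_z(\ell_z)\le\inf\omega_z+t_z^2$, and let
\[
A_z(x)=f(y_z)+J(\ell_z)(x-y_z).
\]
A continuous partition of unity subordinated to the balls $B(z,t_z/2)$ gives a continuous function $u$ on $X\setminus Y$ such that $u(x)$ is a convex combination of numbers $A_z(x)$ with $x\in B(z,t_z/2)$. By Theorem \ref{approx}(a), there is a $\C^1$-smooth function $F$ on $X\setminus Y$ with $|F-u|\le\dist(\cdot,Y)^2$. Put $F=f$ on $Y$.

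Fix $y\in Y$, and write $\ell=f'(y)$ and $A(x)=f(y)+J(\ell)(x-y)$. Let $x\in B(z,t_z/2)$ and $r=\|x-y\|$. Then
\[
t_z\le2r,\qquad\|x-y_z\|\le\tfrac52t_z,\qquad\|y_z-y\|\le6r.
\]
Consequently $f(y_z)-A(y_z)=o(r)$ and $\omega_z(\ell)=o(r)$ as $r\to0$, uniformly in such $x$ and $z$. It follows that
\[
t_z\|\ell_z-\ell\|\le\omega_z(\ell_z)+\omega_z(\ell)\le2\omega_z(\ell)+t_z^2=o(r).
\]
Since $J$ is continuous at $\ell$ and has linear growth, for each $\eta>0$ there is $C_\eta$ such that $\|J(\ell')-J(\ell)\|\le\eta+C_\eta\|\ell'-\ell\|$ for all $\ell'\in Y^*$. Therefore $t_z\|J(\ell_z)-J(\ell)\|=o(r)$, and
\[
A_z(x)-A(x)=f(y_z)-A(y_z)+\big(J(\ell_z)-J(\ell)\big)(x-y_z)=o(r).
\]
Thus $F(x)-A(x)=o(\|x-y\|)$ for $x\notin Y$. The same holds for $x\in Y$, so $F$ is differentiable at $y$.
\end{proof}

\section{Appendix. \texorpdfstring{$\C^1$}{C1}-smooth approximation of functions built from convex functions on an Asplund space}

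Here we prove Theorem \ref{approx}. Its part (a) implies that Asplund spaces admit $\C^1$-smooth bump functions and partitions of unity. We use this as a tool and claim no priority for it; we give a full proof because we know of no published one. The general scheme, which is to glue very accurate local approximations and then iterate, is that of \cite{Moulis,AFK,JS}.

We begin with some rules for the quantities in Definition \ref{gauge}. In (A.3)--(A.5) all the functions $u,v,u_i$ have finite $[\,\cdot\,]_x$.
\begin{enumerate}
\item[(A.1)] Both $[u]_x$ and $\df{u}_x$ are subadditive and absolutely homogeneous in $u$, vanish on constants, and are upper semicontinuous in $x$. We have $\df{u}_x\le[u]_x$, and one is finite if the other is.
\item[(A.2)] If $[u]_x<L$, then $u$ is $L$-Lipschitz near $x$. If $\varphi:X\to\R$ is convex and Lipschitz, then $[\varphi]_x\le\Lip(\varphi)$.
\item[(A.3)] If $\Psi$ is $L$-Lipschitz near $(u_1(x),\dots,u_m(x))$, then
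$[\Psi(u_1,\dots,u_m)]_x\le L\max_i[u_i]_x$.
\item[(A.4)] If moreover $\Psi$ is $\C^1$-smooth, then
$\df{\Psi(u_1,\dots,u_m)}_x\le L\max_i\df{u_i}_x$.
\item[(A.5)] $[uv]_x\le|u(x)|\,[v]_x+|v(x)|\,[u]_x$.
\end{enumerate}
The first three follow from the definition, after extending $\Psi$ to an $L$-Lipschitz function on $\R^m$. For (A.4), write $\Psi(t)=\sum c_it_i+\Psi_0(t)$, where the $c_i$ are the partial derivatives of $\Psi$ at the given point. Then $\sum|c_i|\le L$, and $[\Psi_0(u_1,\dots,u_m)]_x=0$ by (A.3). For (A.5), truncate the simple functions approximating $u$ and $v$ at the levels $\pm(|u(x)|+\eta)$ and $\pm(|v(x)|+\eta)$, multiply them, and let $\eta\to0$.

The next two lemmas hold in every Banach space. The passage from a $\sigma$-discrete base to a partition of unity is standard; compare \cite{Tor} and \cite[Lemma 2.2]{JS}.

\begin{lem}\label{partition}
Let $\mathcal U$ be an open cover of an open set $\Omega\subset X$. There are discrete families $\mathcal B_n$ of open sets, numbers $L_n\ge1$ ($n\ge1$), and a locally finite partition of unity $\{\psi_{n,B}:n\ge1,\ B\in\mathcal B_n\}$ on $\Omega$ such that each $\overline B$ lies in a member of $\mathcal U$, $\psi_{n,B}$ vanishes outside $B$, and $[\psi_{n,B}]_x\le L_n$ for all $x$.
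\end{lem}

\begin{proof}
Call a set \emph{elementary} if it equals $\{g>0\}$ for a $1$-simple function $g$ on $X$. Finite intersections of elementary sets are elementary. We claim that for each subspace $Z\subset X$ there is a family $\mathcal E_Z$ of elementary sets, $\sigma$-discrete in $X$, with this property: if $\dist(x,Z)<t$, then $x$ lies in a member of $\mathcal E_Z$ of diameter at most $2t$.

We argue by induction on the density $\kappa$ of $Z$. If $Z$ is separable, take the open balls with rational radii and centers in a countable dense subset of $Z$. Otherwise, let $\{z_\alpha:\alpha<\kappa\}$ be dense in $Z$, and put $Z_\alpha=\overline{\operatorname{span}}\{z_\beta:\beta<\alpha\}$ and $d_\alpha=\dist(\cdot,Z_\alpha)$. The functions $d_\alpha$ are convex and $1$-Lipschitz, and they do not increase with $\alpha$. For fixed rationals $a<b$, the elementary sets
\[
O_{\alpha,a,b}=\{d_{\alpha+1}<a\}\cap\{d_\alpha>b\},\qquad\alpha<\kappa,
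\]
have mutual distances at least $b-a$. So the family
\[
\mathcal E_Z=\mathcal E_{Z_0}\cup\{B\cap O_{\alpha,a,b}:\ \alpha<\kappa,\ B\in\mathcal E_{Z_{\alpha+1}},\ a<b\text{ rational}\}
\]
is $\sigma$-discrete. If $\dist(x,Z)<t$, then the least $\beta$ with $d_\beta(x)<t$ is either $0$ or a successor $\alpha+1$. In the second case $x\in O_{\alpha,a,b}$ for suitable $a$ and $b$. The claim follows.

In particular $\mathcal E_X$ is a base of $X$. Those of its members whose closures lie in $\Omega$ and in a member of $\mathcal U$ cover $\Omega$. Arrange them in discrete families $\mathcal B_n$, in such a way that each family is listed infinitely often. Write $B=\{g_B>0\}$ with $g_B$ $1$-simple, and put
\[
h_{n,B}=\min\{1,n\max\{g_B,0\}\},\quad h_n=\sum_{B\in\mathcal B_n}h_{n,B},\quad\psi_{n,B}=h_{n,B}\prod_{j<n}(1-h_j).
\]
Near each point of $\Omega$ some $h_n$ equals $1$. Hence $\{\psi_{n,B}\}$ is a locally finite partition of unity on $\Omega$. By (A.3) and (A.5) we may take $L_n=1+2+\dots+n$.
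\end{proof}

\begin{lem}\label{glue}
Let $\mathcal U$ be a cover of an open set $\Omega$ by open subsets, and let $u:\Omega\to\R$. Suppose that for all $U\in\mathcal U$ and $\delta>0$ we are given $v_{U,\delta}:U\to\R$ with $|v_{U,\delta}-u|\le\delta$ on $U$. Assume that $[u]_x$ and $[v_{U,\delta}]_x$ are finite wherever they are defined. Let $\eps:\Omega\to(0,\infty)$ be continuous. Then there is $v:\Omega\to\R$ with $|v-u|\le\eps$ and with the following property. For each $x\in\Omega$, some convex combination $v_x$ of functions $v_{U,\delta}$ with $x\in U$ satisfies
\[
v(x)=v_x(x)\qquad\text{and}\qquad[v-v_x]_x\le\eps(x).
\]
\end{lem}

\begin{proof}
After refining $\mathcal U$, we may assume that $\inf_U\eps>0$ for each $U\in\mathcal U$. Apply Lemma \ref{partition}. For $B\in\mathcal B_n$ choose $U\supset\overline B$ in $\mathcal U$, and let $v_{n,B}=v_{U,\delta}$ with $\delta=2^{-n}L_n^{-1}\inf_U\eps$. Put $v=\sum\psi_{n,B}v_{n,B}$ and $v_x=\sum\psi_{n,B}(x)v_{n,B}$. Clearly $|v-u|\le\eps$ and $v(x)=v_x(x)$. Near $x$ we have
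\[
v-v_x=\sum\big(\psi_{n,B}-\psi_{n,B}(x)\big)(v_{n,B}-u).
\]
This sum runs over finitely many pairs $(n,B)$ with $x\in\overline B$, at most one for each $n$. By (A.5), $[v-v_x]_x\le\sum_n2^{-n}\eps(x)\le\eps(x)$.
\end{proof}

From now on $X$ is an Asplund space. We use this only in the next lemma, through the following fact \cite[Section I.5]{DGZ}: every non-empty bounded subset of $X^*$ has non-empty relatively weak$^*$ open subsets of arbitrarily small diameter.

\begin{lem}\label{convex}
Let $\varphi:X\to\R$ be convex and $1$-Lipschitz, and let $0<\theta\le1/6$. There is $\widetilde\varphi:X\to\R$ such that $|\widetilde\varphi-\varphi|\le2\theta$, and $[\widetilde\varphi]_x\le3/2$ and $\df{\widetilde\varphi}_x\le4\theta$ for all $x$.
\end{lem}

\begin{proof}
By removing small relatively open sets one after another, we obtain a decreasing transfinite sequence $(K_\alpha)_{\alpha\le\tau}$ of weak$^*$ compact sets. It satisfies $K_0=B_{X^*}$, $K_\tau=\emptyset$, $\operatorname{diam}(K_\alpha\setminus K_{\alpha+1})\le\theta$, and $K_\beta=\bigcap_{\alpha<\beta}K_\alpha$ for limit ordinals $\beta$. Let $\varphi^*$ be the Fenchel conjugate of $\varphi$, and put
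\[
q_\alpha(x)=\max\Big\{\varphi(x)-\theta,\ \sup_{\ell\in K_\alpha}\big(\ell(x)-\varphi^*(\ell)\big)\Big\}.
\]
These functions are convex and $1$-Lipschitz, and they decrease from $q_0=\varphi$ to $q_\tau=\varphi-\theta$. Since $\varphi^*$ is weak$^*$ lower semicontinuous, compactness gives $q_\beta=\inf_{\alpha<\beta}q_\alpha$ for limit ordinals $\beta$. Define
\[
h_\alpha=q_\alpha+\theta(q_\alpha-q_{\alpha+1}),\qquad h=\sup_{\alpha<\tau}h_\alpha.
\]
Each $h_\alpha$ is $(1+2\theta)$-simple and $(1+2\theta)$-Lipschitz, and $\varphi\le h\le\varphi+\theta^2$.

Fix $x\in X$. The least $\beta$ with $q_\beta(x)<\varphi(x)$ is a successor $\alpha+1$, and then $h_\alpha(x)>q_\alpha(x)=\varphi(x)$. Hence $h(x)=\varphi(x)+2\eta$ for some $\eta>0$. The set
\[
I=\{\alpha<\tau:\ \theta(q_\alpha(x)-q_{\alpha+1}(x))>\eta\}
\]
is finite, because $\sum_\alpha(q_\alpha(x)-q_{\alpha+1}(x))\le\theta$. For $\alpha\notin I$ we have $h_\alpha(x)\le h(x)-\eta$. So on some open neighborhood $U$ of $x$ we have $h=\max_{\alpha\in I}h_\alpha$, and $q_\alpha>q_{\alpha+1}$ for all $\alpha\in I$. The last inequality shows that, on $U$,
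\[
q_\alpha=\sup\{\ell-\varphi^*(\ell):\ \ell\in K_\alpha\setminus K_{\alpha+1}\}\qquad(\alpha\in I).
\]
If we subtract any one element of $K_\alpha\setminus K_{\alpha+1}$ from this supremum, we get a convex $\theta$-Lipschitz function on $X$. Thus $\df{q_\alpha}_z\le\theta$ and $\df{h_\alpha}_z\le3\theta$ for $z\in U$ and $\alpha\in I$.

For $\delta>0$, let $\Psi$ be a $\C^1$-smooth, $1$-Lipschitz function on $\R^I$ which differs from the maximum of the coordinates by at most $\delta$. Put $v_{U,\delta}=\Psi((h_\alpha)_{\alpha\in I})$. By (A.3) and (A.4), on $U$ we have $|v_{U,\delta}-h|\le\delta$, $[v_{U,\delta}]_z\le1+2\theta$ and $\df{v_{U,\delta}}_z\le3\theta$. Lemma \ref{glue}, applied to $h$ with $\eps=\theta$, gives $\widetilde\varphi$.
\end{proof}

\begin{lem}\label{local}
If $[u]_x<L$, then $x$ has an open neighborhood $U$ with the following property. For all $\delta,b>0$ there is $v:U\to\R$ such that $|v-u|\le\delta$, and $[v]_z\le2L$ and $\df{v}_z\le b$ for all $z\in U$.
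\end{lem}

\begin{proof}
Choose $U$ on which $u$ is a uniform limit of $L$-simple functions. Given $\delta$ and $b$, take an $L$-simple $u_1$ with $|u_1-u|\le\delta/2$ on $U$. Locally $u_1=\Phi(\varphi_1,\dots,\varphi_m)$. Replace $\Phi$ by a mollification, and replace each $\varphi_i$ by the function $\widetilde\varphi_i$ of Lemma \ref{convex}, with $\theta$ small. By (A.3) and (A.4), this gives arbitrarily close uniform approximations $v'$ of $\Phi(\varphi_1,\dots,\varphi_m)$ with $[v']_z\le3L/2$ and $\df{v'}_z\le b/2$ for all $z$. Now apply Lemma \ref{glue} to $u_1$ on $U$, with $\eps=\frac12\min\{\delta,b,L\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We treat both parts together. In (a) we put $Y=\emptyset$, and in (b) we put $\Omega=X$ and $\eps=1$. Call $u:\Omega\to\R$ \emph{admissible} if $[u]_x<\infty$ for all $x$ and $u=f$ on $Y$.

In (a), Lemma \ref{partition} lets us approximate the given function within $\eps/2$ by a locally finite sum $\sum c_{n,B}\psi_{n,B}$ with constant coefficients. So we may assume that it is admissible. In (b), we obtain an admissible function by combining the local extensions $g$, and the zero function on $X\setminus Y$, by means of a partition of unity from Lemma \ref{partition}.

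\smallskip
\emph{Claim. Let $u$ be admissible, $b>0$, and $\eps':\Omega\to(0,\infty)$ continuous. There is an admissible $v$ with $|v-u|\le\eps'$ and $\df{v}_x<b$ for all $x$. If $a\ge b$ and $\df{u}_x<a$ for all $x$, then we can also arrange that $[v-u]_x\le20a$ for all $x$.}
\smallskip

We prove the Claim when $a$ is given. In the other case, the same construction is carried out with a number $a$ chosen large enough at each point, and the estimates involving $a$ are omitted.

The first step is a correction near $Y$. For $y\in Y$, choose $\ell,\ell'\in X^*$ and a local extension $g$ of $f$ with $[u-\ell]_y<a$ and $[g-\ell']_y<b/8$. Since $g=u$ on $Y$ near $y$, (A.2) gives $\|(\ell-\ell')|_Y\|\le a+b/8$. By the Hahn--Banach theorem we may add to both $g$ and $\ell'$ a functional vanishing on $Y$ so that $\|\ell-\ell'\|\le a+b/8$. Then $y$ has an open neighborhood $U$ such that
\[
g=u\text{ on }U\cap Y,\qquad[g-u]_x<3a\quad\text{and}\quad\df{g}_x<b/8\quad\text{for }x\in U.
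\]
Put $v_{U,\delta}=u+\max\{-\delta,\min\{\delta,g-u\}\}$. We have $[v_{U,\delta}-u]_x<3a$ on $U$, and $v_{U,\delta}=g$ near each point of $U\cap Y$. On the open set $\Omega\setminus Y$ we use $u$ itself as the local approximation. Lemma \ref{glue}, with error $\min\{\eps'/2,b/8\}$, gives an admissible $u'$ such that
\[
|u'-u|\le\eps'/2,\qquad[u'-u]_x\le4a\ \ (x\in\Omega),\qquad\df{u'}_y<b/4\ \ (y\in Y).
\]

The second step is a correction away from $Y$. The set $O=\{x:\df{u'}_x<b/2\}$ is open and contains $Y$. On $O$ we use $u'$ itself as the local approximation. For $x\in\Omega\setminus O$, choose $\ell\in X^*$ with $[u'-\ell]_x<5a$, and apply Lemma \ref{local} to $u'-\ell$. We get an open neighborhood $U\subset\Omega\setminus Y$ of $x$ and functions $v_{U,\delta}$ such that, on $U$,
\[
[u'-\ell]_z<5a,\quad|v_{U,\delta}-u'|\le\delta,\quad[v_{U,\delta}-\ell]_z\le10a,\quad\df{v_{U,\delta}}_z\le b/2.
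\]
Lemma \ref{glue}, with error $\min\{\eps'/2,b/4\}$, gives $v$ with $v=u'$ on $Y$, $|v-u'|\le\eps'/2$, and $[v-u']_x\le16a$ and $\df{v}_x<b$ for all $x$. This proves the Claim.

By the first part of the Claim, we may start from an admissible $u_0$, within $\eps/2$ of $u$, for which $\df{u_0}_x<a$ for some constant $a$ and all $x$. Under the additional hypothesis in (b), we take for $u_0$ and $a$ the given extension and constant. The second part of the Claim yields admissible functions $u_k$ such that, for all $x$,
\[
\df{u_k}_x<2^{-k}a,\qquad|u_{k+1}-u_k|\le2^{-k-2}\eps,\qquad[u_{k+1}-u_k]_x\le20\cdot2^{-k}a.
\]
Their limit $G$ equals $f$ on $Y$ and satisfies $|G-u_0|\le\eps/2$. By (A.2), $G-u_k$ is $(40\cdot2^{-k}a)$-Lipschitz on every ball contained in $\Omega$. In particular $\Lip(G)\le41a$ under the additional hypothesis in (b).

Finally, fix $x\in\Omega$. For each $k$ there is $\ell_k\in X^*$ such that $G-\ell_k$ is $(41\cdot2^{-k}a)$-Lipschitz near $x$. Hence $(\ell_k)$ is a Cauchy sequence, and its limit is the Fr\'echet derivative of $G$ at $x$. So $G$ is differentiable on $\Omega$. Moreover $\|G'(z)-G'(x)\|\le82\cdot2^{-k}a$ for all $z$ in a neighborhood of $x$ depending on $k$. Thus $G$ is $\C^1$-smooth.
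\end{proof}

\end{document}
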